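\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{co}{Conjecture}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\title[Singularities of generic projection hypersurfaces]{The relation among general forms and the singularities of generic projection hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given $n+2$ general forms of large degree on a smooth projective variety of dimension $n$, how singular is the hypersurface in $\bP^{n+1}$ defined by the relation among them? Doherty showed that it is semi log canonical, or equivalently Du Bois, when $n\le5$, and that this can fail when $n\ge30$. We prove that it is semi log canonical if and only if $n\le16$. The same dimension is the boundary for images of stable map germs from $\bC^n$ to $\bC^{n+1}$.
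\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\bP^r$ be a smooth complex projective variety of dimension $n$, and let $s_0,\ldots,s_{n+1}$ be general forms of degree $d$. They map $X$ birationally onto a hypersurface $Y\subset\bP^{n+1}$, the generic projection of the $d$-uple embedding. In which dimensions is $Y$ semi log canonical? For a reduced hypersurface this means that the pair $(\bP^{n+1},Y)$ is log canonical (\cite{Kawakita}), which is also equivalent to $Y$ being Du Bois (\cite{KS}).

The hypersurface is always seminormal (\cite{GT}). Using the local equations found by Roberts (\cite{Roberts}), Doherty proved that it is semi log canonical for $n\le5$ and large $d$ (\cite{Doherty}). Datta and Murayama gave an analogue in positive characteristic in the same range (\cite{DM}). In high dimension $Y$ can have points of very large multiplicity (\cite[\S7.2]{Lazarsfeld}, see also \cite{BE,Ran}), and from these Doherty obtained counterexamples for $n\ge30$. To our knowledge the dimensions $6\le n\le29$ have remained open. One might expect the change to come at $n=15$, where stable maps stop being dense, or at $n=20$, where corank four appears. We will see that it comes at $n=17$. For every $X$ and all large $d$, the hypersurface $Y$ is semi log canonical if and only if $n\le16$ (Theorems~\ref{tm:yes} and~\ref{tm:no}).

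Our setting generalizes one in the paper \cite{BFL} of Boij, Fr\"oberg and Lundqvist on powers of ideals. They view the relation among general forms as the equation of the image of a finite map, and for powers of linear forms they write it as a norm, a product over roots of unity. They also detect failure of the weak Lefschetz property by computing characters of a symmetry group. Norms and characters also appear in our study of the local equation of $Y$. In dimensions up to $16$ every local algebra that occurs has an action of $\bC^*$, and a comparison of two characters gives log canonicity. In dimension $17$ we write the equation as a norm and estimate its nine factors.

For a positively graded Artinian algebra $A$, we write $\sigma(A)$ and $\delta(A)$ for the sums of the degrees in homogeneous bases of $A$ and of $\Der(A)$, respectively.

\section{The relation among the components of a germ}
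By a \emph{germ} we mean a tuple $f=(f_0,\ldots,f_m)$ in the maximal ideal $\fm$ of $\bC\{x_1,\ldots,x_m\}$ which generates an ideal $I$ of finite colength. Its \emph{algebra} $A$ is the quotient by $I$, and its \emph{corank} is the embedding dimension of $A$. The Jacobian matrix gives an exact sequence
\begin{equation}\label{eq:jac}
0\to\Der(A)\to A^m\to A^{m+1}\to N_f\to0,
\end{equation}
and we put $\tau(f)=\dim N_f$. A deformation $F(x,u)$ of $f$ over a smooth base $B$ has a Kodaira--Spencer map $T_0B\to N_f$, sending $\partial/\partial u_i$ to $\partial F/\partial u_i$. The deformation is \emph{versal} if this map is surjective and \emph{miniversal} if it is bijective.

We use the following standard facts on contact equivalence, for which we refer to \cite{MNB}. Every deformation is equivalent to a pullback of the miniversal one, along a map whose differential is the Kodaira--Spencer map. For a versal deformation and all $u$ near $0$, the map from $T_uB$ to the direct sum of the spaces $N$ at the zeros of $F(\cdot,u)$ is surjective. Finally, the miniversal family of zero schemes depends only on $A$.

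For the miniversal deformation, $\bC\{x,u\}/(F)$ is a finite Cohen--Macaulay module of codimension one over $\bC\{u\}$. It has a square presentation matrix, whose determinant $h_f$ generates its Fitting ideal. We let
\[
\lct(f)=\sup\{s: |h_f|^{-2s}\text{ is integrable near }0\}\le1
\]
be the log canonical threshold of $h_f$. Recall that thresholds are lower semicontinuous, also in families, and that the integral diverges at the threshold itself (\cite{DK}).

\begin{lm}\label{lm:product}
Consider a family of $(m+1)$-tuples of functions on an $m$-dimensional manifold, whose zero scheme is finite over the smooth base $B$. Let $f^{(1)},\ldots,f^{(l)}$ be the germs at the zeros over $b\in B$. If $T_bB\to\bigoplus_jN_{f^{(j)}}$ is surjective, then the Fitting ideal of the zero scheme has threshold $\min_j\lct(f^{(j)})$ at $b$.
\end{lm}

\begin{proof}
Near $b$ we have a submersion from $B$ to the product of the miniversal bases. Fitting ideals commute with base change, so in suitable coordinates the ideal is generated by $\prod_jh_{f^{(j)}}$, with the factors in disjoint sets of variables. Now use Fubini's theorem.
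\end{proof}

Suppose that the variables $x_1,\ldots,x_e$ have positive integer weights $w_j$, and that each $f_i\in\fm^2$ is homogeneous of degree $d_i$. A zero component may be given any positive degree. Choose a homogeneous basis $\phi_1,\ldots,\phi_\tau$ of $N_f$ containing the constant vectors $e_0,\ldots,e_e$. Then $F=f+\sum u_i\phi_i$ is homogeneous for suitable weights $\omega_i$ of the $u_i$, which may be zero or negative. The ideal $(h_f)$ is stable under the corresponding circle action, so we may take $h_f$ homogeneous, say of degree $D$.

\begin{lm}\label{lm:weights}
We have $D>0$ and $\sum\omega_i=D+\sigma(A)-\delta(A)$.
\end{lm}

\begin{proof}
Let $a_1,\ldots,a_\ell$ be the degrees in a homogeneous basis of $A$, and put $\rho=\sum d_i-\sum w_j$. We compute $D$ on the subfamily where only the constant terms vary. Thus we regard $S=\bC[x_1,\ldots,x_e]$ as a module over a polynomial ring $T$ whose $e+1$ variables act as the $f_i$. Its minimal resolution is
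\[
0\to\bigoplus T(-b_i)\to\bigoplus T(-a_i)\to S\to0,
\]
and $D=\sum(b_i-a_i)>0$. By duality, $\operatorname{Ext}^1_T(S,T(-\sum d_i))\cong S(-\sum w_j)$. Comparing degrees of generators gives $b_i=\rho-a_i$ after reordering. Hence $D=\ell\rho-2\sigma$.

For a monomial $\mu$, give $\mu e_i$ the weight $d_i-\deg\mu$ and $\mu\partial_j$ the weight $w_j-\deg\mu$. The maps in \eqref{eq:jac} preserve weights, so
\[
\sum\omega_i=\Big(\ell\sum d_i-(e+1)\sigma\Big)-\Big(\ell\sum w_j-e\sigma\Big)-\delta=\ell\rho-\sigma-\delta.\qedhere
\]
\end{proof}

Let $J^k$ be the space of $k$-jets of $(n+1)$-tuples in $\fm$, in $n$ variables. The next lemma is a variant of the classical computation of thresholds of weighted homogeneous polynomials (\cite[\S8]{Kollar}). It allows weights of both signs.

\begin{lm}\label{lm:criterion}
Let $U\subset J^k$ be open and invariant under contact equivalence. Suppose that every tuple with jet in $U$ satisfies $\fm^k\subset I$, and that its algebra has a positive grading with $\sigma\ge\delta$. Then $\lct(f)=1$ for all germs with jet in $U$.
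\end{lm}

\begin{proof}
Suppose that a value $\alpha<1$ occurs. Among the germs with jet in $U$ and threshold $\alpha$, choose $f$ with $\tau(f)$ minimal. Its corank is positive, since $h_f$ is a coordinate when $A=\bC$. We may compute with homogeneous generators in $\fm^2$, and we write $h=h_f$.

Let $W$ be the set where $|h|^{-2\alpha}$ is not locally integrable, and let $u\in W$ be near $0$. By semicontinuity the threshold at $u$ equals $\alpha$. By Lemma~\ref{lm:product}, $F(\cdot,u)$ has a germ $f'$ with $\lct(f')=\alpha$. Since $U$ is open, minimality gives $\tau(f')\ge\tau(f)$, so the surjection $T_uB\to N_{f'}$ is bijective. Euler's formula
\[
\sum_i\omega_iu_i\phi_i=(d_0F_0,\ldots,d_eF_e)-\sum_jw_jx_j\frac{\partial F}{\partial x_j}
\]
shows that $(\omega_iu_i)_i$ is in its kernel. Write $u=(u',u'')$, where $u'$ collects the coordinates of nonzero weight. We have shown that $u'=0$ on $W$.

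Take $\varphi(u)=\varphi_1(u')\varphi_2(u'')$, where both factors are continuous and nonnegative, have small support, and equal $1$ near the origin. For $s<\alpha$ put $M(s)=\int\varphi|h|^{-2s}$. Fix a real number $t\ne1$ close to $1$, and let $g(u)=(t^{\omega_i}u_i)_i$. A change of variables gives
\[
\big(t^{2(sD-\sum\omega_i)}-1\big)M(s)=\int(\varphi\circ g-\varphi)|h|^{-2s}.
\]
The function $\varphi\circ g-\varphi$ vanishes near $W$, so the right hand side stays bounded as $s$ increases to $\alpha$. But $M(s)\to\infty$. Therefore $\alpha D=\sum\omega_i$, and Lemma~\ref{lm:weights} gives $\alpha\ge1$, a contradiction.
\end{proof}

We now determine the algebras that occur in codimension at most $16$. They are listed in Tables~\ref{tab:series} and~\ref{tab:rest}. Those of codimension at most $14$ go back to Mather's classification (\cite{MatherVI}), but we give a direct argument.

The jets of corank $e$ have codimension $e(e+1)$ in $J^k$. Eliminating $n-e$ variables leaves $e+1$ elements of $\fm^2$ in $e$ variables. This operation is a submersion, so conditions on these elements add to the codimension. All codimensions below are counted in $J^k$, with $k\ge4$. We let $S$ be the polynomial ring in the $e$ remaining variables, and $Q\subset S_2$ the span of the quadratic parts.

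\begin{table}[ht]
\small
$$
\begin{array}{r|l|l|l|c}
&I&\text{weights}&\sigma&\sigma-\delta\\ \hline
1&(x^a),\ a\ge1&1&\binom a2&a-1\\
2&(xy,x^a,y^b),\ a,b\ge2&1,1&\binom a2+\binom b2&2\\
3&(xy,x^a+y^b),\ a,b\ge2&b,a&b\binom{a+1}2+a\binom b2&a+b\\
4&(x^2,xy^2,y^a),\ a\ge4&a,2&a^2+a+2&6\\
5&(x^2+y^a,xy^2,y^{a+1}),\ a\ge3&a,2&a^2+3a+2&4\\
6&(x^2+y^a,xy^2),\ a\ge3&a,2&a^2+5a+4&4\\
7&(xy,xz,y^2+x^a,z^2+\epsilon x^a),\ a\ge3&2,a,a&a^2+5a&2
\end{array}
$$
\caption{The infinite families. Weights are listed in the order $x,y,z$, and $\epsilon\in\{0,1\}$.}\label{tab:series}
\end{table}

\begin{table}[ht]
\footnotesize
$$
\begin{array}{r|l|l|l|l|c}
&I&\text{weights}&A&\Der(A)&\sigma-\delta\\ \hline
8&(x^2,xy^2,y^3)&1,1&1^2,2^2&1^4&2\\
9&(x^2,y^3)&1,1&1^2,2^2,3&1^3,2^2&2\\
10&(x^2,xy^3,y^4)&1,1&1^2,2^2,3^2&1^3,2^4&1\\
11&(x^2+y^3,xy^3,y^4)&3,2&2,3,4,5,6,7&1,2^2,3^2,4^2,5&3\\
12&(x^2+y^3,y^4)&3,2&2,3,4,5,6,7,9&2^2,3,4^2,5,6,7&3\\
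13&(\text{three cubics})+\fm^4&1,1&1^2,2^3,3&1^6,2^2&1\\
14&(\text{four quadrics})+\fm^3&1,1,1&1^3,2^2&1^6&1\\
15&(\text{three quadrics})+\fm^3&1,1,1&1^3,2^3&1^9&0\\
16&\text{three quadrics, no common zero}&1,1,1&1^3,2^3,3&1^6,2^3&0\\
17&(xy-z^2,xz,yz,y^2+x^3)&4,6,5&4,5,6,8,10,12&2,4^2,5,6^2,7,8&3\\
18&(xy-z^2,xz,yz+x^3,y^2)&3,5,4&3,4,5,6,8,9&1,2,3^2,4^2,5^2,6&2\\
19&(xy,xz,yz,y^2+x^3+z^3)&2,3,2&2^2,3,4^2,6^2&2^2,3^2,4^4&1
\end{array}
$$
\caption{The remaining algebras, with the nonzero degrees in bases of $A$ and $\Der(A)$. Exponents denote multiplicities. The forms in rows 13--16 are linearly independent.}\label{tab:rest}
\end{table}

\subsection{The case of corank at most two}

\begin{lm}\label{lm:two}
Outside a set of codimension at least $17$, the algebra of a germ of corank at most two appears in rows 1--6 or 8--13.
\end{lm}

\begin{proof}
Corank at most one gives row 1, so let $e=2$. If $Q$ contains a nondegenerate form, the Morse lemma lets us assume that $xy\in I$. The proper ideals of finite colength in $\bC\{x,y\}/(xy)$ are $(x^a,y^b)$ and $(x^a+cy^b)$ with $c\ne0$. This gives rows 2 and 3. Otherwise we may assume that $Q=\langle x^2\rangle$ or $Q=0$.

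The case $Q=\langle x^2\rangle$ has codimension $11$. We can take $f_0=x^2+\phi(y)$ and $f_i=p_i(y)+xr_i(y)$ for $i=1,2$, with $\phi,p_i\in(y^3)$ and $r_i\in(y^2)$. Let $C\subset\langle y^3,xy^2\rangle$ be the span of the cubic parts of $f_1$ and $f_2$.

If $\dim C=2$, then $\fm^3\subset I$ and we get row 8. If $C=\langle y^3+cxy^2\rangle$, then $\fm^4\subset I$, and a linear change of $y$ makes $c=0$. Now $I=(x^2+c'xy^2,y^3)+\fm^4$, and completing the square gives row 9.

If $C=\langle xy^2\rangle$, we may assume that $r_1$ has order two, and we take $x+p_1/r_1$ as a new coordinate. Then $I=(x^2+\phi(y),xy^2,p(y))$ for some new $\phi\in(y^3)$ and $p\in(y^4)$. Put $b=\min(\ord p,\ord\phi+2)$, so that $y^b\in I$. We get row 4, 5 or 6 according as $\ord\phi$ is at least $b$, equal to $b-1$, or equal to $b-2$.

The case $C=0$ has codimension $15$. If the quartic parts of $f_1$ and $f_2$ are independent, then $\fm^4\subset I$ and we get row 10 or 11. Dependence has codimension $16$. Outside codimension $17$ we may then assume that $\ord\phi=3$ and $\ord p_1=4$. Modulo $f_0$ we are in the ring $\bC\{t^2,t^3\}$, where $f_1$ has order $8$ and $f_2\in(f_1)$. After a change of $t$ we have $f_1=t^8$, which is row 12.

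Finally, $Q=0$ has codimension $15$. Outside codimension $17$ the three cubic parts are independent and have no common root. A nonzero quartic apolar to them would have proportional partial derivatives. It would be a fourth power and would give a common root. Hence $\fm^4\subset I$, and we get row 13.
\end{proof}

\subsection{The case of corank three}

\begin{lm}\label{lm:three}
Outside a set of codimension at least $17$, the algebra of a germ of corank three appears in row 7 or in rows 14--19.
\end{lm}

\begin{proof}
The cases $\dim Q=4$, $\dim Q=3$ and $\dim Q\le2$ have codimension $12$, $15$ and $20$.

Let $\dim Q=3$, with $f_3\in\fm^3$. The nets of conics with a base point form an irreducible hypersurface. The space $(S/(Q))_3$ has dimension one for all nets without base points, and also for the net $\langle yz+x^2,xz+y^2,xy\rangle$, which has a base point. Thus it has dimension one outside codimension $17$. If the cubic part of $f_3$ is nonzero in this space, we get row 15.

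Its vanishing has codimension $16$, so we may then assume that $Q=\langle q_0,q_1,q_2\rangle$ has no base point. In this case $I=(f_0,f_1,f_2)\supset\fm^4$. Put $R=S/(Q)$. The map $R_2^3\to R_3^3$ given by the Jacobian matrix of the $q_i$ is surjective. Indeed, under Gorenstein duality its transpose sends $\lambda\in\bC^3$ to the gradient of $\sum\lambda_iq_i$, and this is injective. So a change of coordinates removes the cubic terms, and we get row 16.

Now let $\dim Q=4$, and let $Q^\perp$ be the apolar pencil, in dual variables $X,Y,Z$. A nonzero cubic apolar to $Q$ has its partial derivatives in $Q^\perp$. It is therefore a binary form, and the span of its partial derivatives contains a square. So if $Q^\perp$ contains no square, then $\fm^3\subset I$ and we get row 14.

Otherwise $Q^\perp=\langle X^2,\Phi\rangle$. Sorting by the rank of $\Phi$ modulo $X$, we can take $\Phi$ to be $YZ$, $Z^2+2XY$, $Z^2$ or $XY$. These cases have codimension $14$, $15$, $16$ and $17$, so only the first three matter.

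For $\Phi=YZ$ we have $Q=\langle xy,xz,y^2,z^2\rangle$, and $x^j$ spans $(S/(Q))_j$ for $j\ge3$. We may therefore assume that the higher order terms of the generators involve only $x$. Adding series in $x$ to $y$ and $z$, we get $I=(xy,xz,y^2+p(x),z^2+r(x))$. If $a=\min(\ord p,\ord r)$, then $x^{a+1}\in I$, and we obtain row 7.

For $\Phi=Z^2+2XY$, the space $(S/(Q))_3$ is spanned by $x^3$. Adding multiples of $x^2$ to $y$ and $z$, we may assume that the generators are
\[
xy-z^2,\quad xz,\quad yz+rx^3,\quad y^2+px^3\pmod{\fm^4}.
\]
Outside codimension $17$ we have $(r,p)\ne(0,0)$. The combinations $xf_2-yf_1$ and $xf_3-yf_0-zf_2$ then show that $\fm^4\subset I$. If $p=0$ we get row 18. The substitution $(x,y,z)\mapsto(x-cz,y,z+cy)$ preserves $Q$ and, after renormalizing, replaces $r$ by $r-cp$. So $p\ne0$ gives row 17.

For $\Phi=Z^2$ we have $Q=\langle xy,xz,yz,y^2\rangle$, and $x^3,z^3$ is a basis of $(S/(Q))_3$. Outside codimension $17$, both monomials occur in the generator with quadratic part $y^2$, and then $\fm^4\subset I$. Adding multiples of $y$ to $x$ and $z$ removes $z^3$ from the generator $xy+\cdots$ and $x^3$ from the generator $yz+\cdots$. Adding multiples of $x^2$ and $z^2$ to the variables removes the other cubic terms from the first three generators. This gives row 19.
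\end{proof}

\subsection{The general case}

\begin{lm}\label{lm:tables}
Every algebra in Tables~\ref{tab:series} and~\ref{tab:rest} satisfies $\sigma\ge\delta$.
\end{lm}

\begin{proof}
A derivation is given by the images of the variables, which lie in the maximal ideal, subject to annihilating the generators of $I$. In Table~\ref{tab:series}, solving these linear conditions shows that the following elements form a basis of $\Der(A)$ modulo derivations of degree zero. Any listed element that has degree zero is to be omitted, and $E$ denotes the Euler derivation.
\[
\begin{array}{r|l}
1&x^i\partial_x\ (2\le i<a)\\
2&x^i\partial_x\ (2\le i<a),\ \ y^j\partial_y\ (2\le j<b),\ \ y^{b-1}\partial_x,\ \ x^{a-1}\partial_y\\
3&x^i\partial_x\ (2\le i\le a),\ \ y^j\partial_y\ (2\le j\le b),\ \ y^{b-1}\partial_x+x^{a-1}\partial_y\\
4&xy\partial_x,\ \ y^{a-2}\partial_x,\ \ y^{a-1}\partial_x,\ \ x\partial_y,\ \ xy\partial_y,\ \ y^i\partial_y\ (2\le i<a)\\
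5&xy\partial_x,\ \ y^{a-1}\partial_x,\ \ y^a\partial_x,\ \ x\partial_y,\ \ xy\partial_y,\ \ y^i\partial_y\ (2\le i\le a)\\
6&yE,\ \ 2y^{a-1}\partial_x+x\partial_y,\ \ y^a\partial_x,\ \ y^{a+1}\partial_x,\ \ xy\partial_y,\ \ y^i\partial_y\ (3\le i\le a+1)\\
7&x^i\partial_x\ (2\le i\le a),\ \ yz\partial_x,\ \ x^a\partial_y,\ \ yz\partial_y,\ \ x^a\partial_z,\ \ yz\partial_z
\end{array}
\]
Adding the degrees gives the last column of the table.

In Table~\ref{tab:rest} there are no derivations of negative degree. In degree $j>0$ the conditions take values in the spaces $A_{d_i+j}$. These are zero except in the following cases.
\begin{itemize}
\item In rows 9 and 10, the condition in degree one excludes $y^2\partial_x$.
\item In row 11, degree one is spanned by $\theta=3y^2\partial_x-2x\partial_y$.
\item In row 12, degree one is zero and degree three is spanned by $y\theta$.
\item In row 16, degree one is the kernel of the surjection $R_2^3\to R_3^3$ above.
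\item In row 17, degrees one and three are zero, and degree two is spanned by $y\partial_x+x^2\partial_y$.
\item In row 18, degrees one and two are spanned by $z\partial_x+3x^2\partial_y-y\partial_z$ and $y\partial_x+x^2\partial_z$.
\item In row 19, degree one is zero and degree two is spanned by $x^2\partial_x$ and $z^2\partial_z$.
\end{itemize}
In all other positive degrees the dimension is $\sum_i\dim A_{w_i+j}$. This gives the listed degrees.
\end{proof}

\begin{tm}\label{tm:local}
For each $n$ there are an integer $k$ and an open, contact invariant set $U\subset J^k$, with complement of codimension at least $17$, such that every tuple $f$ with jet in $U$ satisfies $\fm^k\subset I$ and $\lct(f)=1$.
\end{tm}

\begin{proof}
By a theorem of Tougeron (\cite{Tougeron}), the codimension of the set of $k$-jets with $\fm^k\not\subset I+\fm^{k+1}$ tends to infinity with $k$. Choose $k\ge4$ such that it is at least $17$. For all other jets, $I$ contains $\fm^k$ and is determined by the jet. Let $Z$ be the union of this set with the set of jets whose algebra is not in the tables. Corank at least four has codimension at least $20$. By Lemmas~\ref{lm:two} and~\ref{lm:three}, the closure of $Z$ therefore has codimension at least $17$. Its complement $U$ is invariant, and Lemmas~\ref{lm:tables} and~\ref{lm:criterion} apply to it.
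\end{proof}

\section{Generic projection hypersurfaces}
Let $G$ be the variety of $(n+2)$-tuples $s=(s_0,\ldots,s_{n+1})$ of forms of degree $d$ without common zeros on $X$. Each $s\in G$ defines a finite map $\Phi_s\colon X\to\bP^{n+1}$. The Fitting ideal of the finite map $G\times X\to G\times\bP^{n+1}$ defines a divisor $\mathcal Y$. Its fibre $Y_s$ is the reduced image of $X$ whenever $\Phi_s$ is birational onto its image. On the chart $y_0=1$, we regard $G\times X$ as the zero scheme of the family of tuples
\begin{equation}\label{eq:family}
(s_1/s_0-y_1,\ldots,s_{n+1}/s_0-y_{n+1})
\end{equation}
with parameters $(s,y)$. We will use that forms of degree $d$ impose independent conditions on a union of fat points whose multiplicities add up to at most $d+1$.

\subsection{The case $n\le16$}

\begin{tm}\label{tm:yes}
There is an absolute constant $d_0$ with the following property. If $X\subset\bP^r$ is smooth of dimension $n\le16$ and $d\ge d_0$, then the image of $X$ under $n+2$ general forms of degree $d$ is semi log canonical and Du Bois.
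\end{tm}

\begin{proof}
Take $k$ and $U$ from Theorem~\ref{tm:local}, and let $d\ge k(n+1)$. Since the forms generate $k$-jets, the pairs $(s,p)\in G\times X$ for which the jet of $\Phi_s$ at $p$ is not in $U$ have codimension at least $17>n$. Similarly, it is $(n+1)^2$ conditions for $n+2$ given distinct points to have the same image, and $(n+1)^2>n(n+2)$. So there is a dense open set $G'\subset G$ over which all jets lie in $U$ and all fibres have at most $n+1$ points.

Let $s\in G'$, and let $p_1,\ldots,p_l$ be the points over some $y\in Y_s$. The forms of degree $d$ map onto $\bigoplus_j\cO_{X,p_j}/\fm_{p_j}^k$, and the ideal of the fibre at $p_j$ contains $\fm_{p_j}^k$. Hence the family \eqref{eq:family} satisfies the hypothesis of Lemma~\ref{lm:product} at $(s,y)$. By Theorem~\ref{tm:local}, the pair $(G'\times\bP^{n+1},\mathcal Y)$ is log canonical. Generic smoothness, applied to a log resolution and its strata, shows that $(\bP^{n+1},Y_s)$ is log canonical for general $s$.
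\end{proof}

\begin{rmk}
In particular, every smooth projective variety of dimension at most $16$ is the normalization of a semi log canonical hypersurface.
\end{rmk}

\subsection{The case $n\ge17$}
We now examine one of the germs that were set aside in the proof of Lemma~\ref{lm:three}, namely
\[
f^*=(yz+x^2,\ xz+y^2,\ xy+z^3,\ z^4).
\]
Its algebra is spanned by $\mathcal B=\{1,x,y,z,x^2,y^2,z^2,z^3\}$, and every monomial of degree at least three other than $z^3$ is zero in it. Consider the deformation
\begin{align*}
F_0&=yz-p(y+r)+P_0,&P_0&=x^2+a_1x+a_0,\\
F_1&=xz-pq+P_1,&P_1&=y^2+b_1y+b_0,\\
F_2&=xy+rx-qy+P_2,&P_2&=z^3+c_2z^2+c_1z+c_0,\\
F_3&=z^4+\textstyle\sum_{\mu\in\mathcal B}g_\mu\mu,
\end{align*}
which has $18$ parameters.

\begin{lm}\label{lm:versal}
This deformation is versal. In particular, $\tau(f^*)\le18$.
\end{lm}

\begin{proof}
The parameters give the vectors $e_0,xe_0,ye_0$, the vectors $e_1,ye_1$, the vectors $e_2,xe_2,ye_2,ze_2,z^2e_2$, and all multiples of $e_3$. The columns of the Jacobian matrix are
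\[
J_x=(2x,z,y,0),\qquad J_y=(z,2y,x,0),\qquad J_z=(y,x,3z^2,4z^3).
\]
We obtain the other $14$ vectors $\mu e_i$ in the following order. First, $z^2J_y$ and $z^2J_x$ give $z^3e_0$ and $z^3e_1$. Then $yJ_z$ and $xJ_z$ give $y^2e_0$ and $x^2e_1$. Next, $xJ_y$ and $yJ_x$ give $x^2e_2$ and $y^2e_2$, after which $zJ_y$ and $zJ_x$ give $z^2e_0$ and $z^2e_1$.

With respect to $x^2e_0,y^2e_1,z^3e_2$, the vectors $xJ_x,yJ_y,zJ_z$ have coordinates $(2,-1,-1)$, $(-1,2,-1)$ and $(-1,-1,3)$, with determinant $3$. Finally, $J_y,J_x,J_z$ give $ze_0,ze_1,xe_1$.
\end{proof}

\begin{lm}\label{lm:bad}
We have $\lct(f^*)\le107/108$.
\end{lm}

\begin{proof}
Let $h$ generate the Fitting ideal of this deformation. Give the parameters the weights
\[
\begin{array}{cccccccccc}
p&q&r&a_1&a_0&b_1&b_0&c_2&c_1&c_0\\ \hline
3&4&4&4&8&4&8&3&6&9
\end{array}
\]
and give $g_\mu$ the weight $12-\deg\mu$, where $x,y,z$ have degrees $4,4,3$. The weights add up to $53+54=107$. By \cite[Proposition~8.13]{Kollar}, the threshold of $h$ is at most the sum of the weights divided by the weighted order of $h$. So it suffices to prove that $h$ has order at least $108$ along any arc on which each parameter is a constant times $t$ raised to its weight.

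The first three components of $f^*$ have an isolated zero at the origin, since they imply $x^3=y^3=z^4$ and $yz=-x^2$. Their quadratic parts have a common zero in $\bP^2$, so their intersection multiplicity exceeds $2^3$ (\cite[Corollary~12.4]{Fulton}). Thus $\bC\{x,y,z,t\}/(F_0,F_1,F_2)$ is free of rank at least $9$ over $\bC\{t\}$. Along the arc, $h$ is a unit times the norm of $F_3$ in this algebra. The norm is the product of the values of $F_3$ at the solutions of $F_0=F_1=F_2=0$ in Puiseux series of positive order, counted with multiplicity.

Write $v$ for the order in $t$. For such a solution, put
\[
\nu=\min\{v(x)-4,\ v(y)-4,\ v(z)-3\}.
\]
If $\nu\ge0$, then $v(F_3)\ge12$. As $9\cdot12=108$, it remains to exclude $\nu<0$.

Up to sign, the polynomials $F_i-P_i$ are the maximal minors of the matrix with rows $(x,y,p)$ and $(q,y+r,z)$. Their two syzygies show that every solution satisfies
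\[
xP_0-yP_1+pP_2=0,\qquad qP_0-(y+r)P_1+zP_2=0.
\]
Suppose that $\nu<0$. We have $v(P_0),v(P_1)\ge8+2\nu$, so the second equation gives $v(zP_2)\ge12+3\nu$. If $v(z)<3$, then $v(zP_2)=4v(z)$. In either case $v(z)\ge3+3\nu/4$. Hence the minimum defining $\nu$ is attained by $x$ or $y$, and $v(pP_2)>12+3\nu$. The first equation now forces $v(x)=v(y)=4+\nu$.

From $F_0=0$ we have $y(z-p)=pr-P_0$, so $v(z)\ge\min(3,4+\nu)$. It follows that $v(P_2)\ge\min(9,12+3\nu)$. This is larger than $8+2\nu$, because $4+\nu=v(x)>0$. But $xy+rx-qy$ has order exactly $8+2\nu$, which contradicts $F_2=0$.
\end{proof}

\begin{tm}\label{tm:no}
Let $X\subset\bP^r$ be smooth of dimension $n\ge17$, and let $d\ge5$. Then $(\bP^{n+1},Y_s)$ is not log canonical for any $s\in G$. In particular, the image of $X$ under $n+2$ general forms of degree $d$ is neither semi log canonical nor Du Bois.
\end{tm}

\begin{proof}
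By Lemma~\ref{lm:versal}, the space $N_{f^*}$ is spanned by the four constant vectors and $14$ vectors $\phi_1,\ldots,\phi_{14}$ vanishing at the origin. Since $n\ge17$, we can form the germ
\[
\Psi(x,y,z,u_1,\ldots,u_{n-3})=\Big(f^*+\sum_{i=1}^{14}u_i\phi_i,\ u_1,\ldots,u_{n-3}\Big).
\]
It has the same algebra as $f^*$, and $N_\Psi$ is spanned by constant vectors. Its ideal contains $\fm^4$, so both properties depend only on its $4$-jet.

Fix $p\in X$. Forms of degree $d$ realize every $4$-jet at $p$, and those vanishing to order five at $p$ have no other base point. Hence there is $s^*\in G$ such that $\Phi_{s^*}$ has the $4$-jet of $\Psi$ at $p$. Put $y^*=\Phi_{s^*}(p)$.

Near $p$, the family \eqref{eq:family} is induced by a map $\psi$ from a neighbourhood of $(s^*,y^*)$ to the miniversal base of $f^*$. Since the constants span $N_\Psi$, the map $\psi(s^*,\cdot)$ is a submersion at $y^*$. By the implicit function theorem, for every $s$ close to $s^*$ there is a point at which $\psi(s,\cdot)$ vanishes and is a submersion. At that point the equation of $Y_s$ is divisible by the pullback of $h_{f^*}$. By Lemma~\ref{lm:bad}, the pair $(\bP^{n+1},Y_s)$ is not log canonical.

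The set of $s$ for which the pair is log canonical is Zariski open in the irreducible variety $G$. It misses a Euclidean neighbourhood of $s^*$, so it is empty.
\end{proof}

\subsection{Stable maps}
A finite multigerm from $\bC^n$ to $\bC^{n+1}$, with branches $f^{(j)}$, is stable if and only if the constant vectors span $\bigoplus_jN_{f^{(j)}}$. Such a map is generically injective, so its Fitting ideal defines the reduced image (\cite{MNB}).

\begin{tm}\label{tm:stable}
The images of all stable multigerms from $\bC^n$ to $\bC^{n+1}$ are semi log canonical if and only if $n\le16$.
\end{tm}

\begin{proof}
Let $n\le16$. A branch $f$ of a stable multigerm has $\tau(f)\le n+1$. Its contact orbit has codimension at most $\tau(f)-1\le16$ in $J^k$, so it lies in the invariant set $U$ of Theorem~\ref{tm:local}. Now apply Lemma~\ref{lm:product}. For $n\ge17$, the germ $\Psi$ above is stable and its image has threshold at most $107/108$.
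\end{proof}

\begin{rmk}
For $n\le14$, Mather proved that a general projection of any smooth $n$-dimensional variety to $\bP^{n+1}$ is stable (\cite{MatherGP}, see also \cite{AO}). In this range Theorem~\ref{tm:stable} therefore gives the conclusion of Theorem~\ref{tm:yes} for every embedding, with no assumption on $d$. For $n=15$ and $n=16$ our proof needs $d$ to be large, but we expect this to be unnecessary.
\end{rmk}

\begin{co}
For $n=15$ and $n=16$, Theorem~\ref{tm:yes} holds for all $d\ge1$.
\end{co}

\end{document}
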